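\documentclass[a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ass}{General Assumptions}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\capp}{cap}
\newcommand{\csp}{\capp_{s,p}}
\newcommand{\Csp}{C_{s,p}}
\newcommand{\Rn}{\mathbf{R}^n}
\newcommand{\Zn}{\mathbf{Z}^n}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\clB}{\overline{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary comparison of boundary regularity\\
for local and nonlocal nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
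\maketitle

\noindent{\small
{\bf Abstract}.
Bj\"orn, Bj\"orn and Kim determined the parameters for which every boundary
point that is regular for the $s_1$-fractional $p_1$-Laplacian is also regular
for the $s_2$-fractional $p_2$-Laplacian. We derive their theorem, including the
local case $s=1$, from the Wiener criterion by a short self-contained argument.
The condenser capacity is expressed through a sum over dyadic cubes. The
implications follow by comparing two such sums term by term, and the
counterexamples by counting cubes. No Bessel potentials are used, and the
critical case $sp=n$ needs no separate capacity estimate.}

\medskip
\noindent{\small\emph{Key words and phrases}:
Boundary regularity, Cantor set, condenser capacity, dyadic energy,
fractional $p$-Laplacian, Wiener criterion.}

\medskip
\noindent{\small\emph{Mathematics Subject Classification} (2020):
Primary: 31C45. Secondary: 31C15, 35R11.}

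\section{Introduction}

Let $\Om\subset\Rn$, $n\ge1$, be bounded and open, and let $0<s\le1<p<\infty$.
For $s<1$ we are concerned with the Dirichlet problem in $\Om$ for the equation
\[
 \mathrm{p.v.}\int_{\Rn}|u(x)-u(y)|^{p-2}(u(x)-u(y))\kappa(x,y)\,dy=0,
\]
where $\kappa$ is symmetric, measurable and comparable to $|x-y|^{-n-sp}$.
For $s=1$ the equation is $\Delta_pu=0$. A point $x_0\in\partial\Om$ is
\emph{regular for} $(s,p)$ if, for all continuous Dirichlet data $g$ of finite
energy, the solution tends to $g(x_0)$ at $x_0$. The equations enter this paper
only through the following criterion. For $s<1$ it is due to
Kim--Lee--Lee~\cite[Theorem~1.1]{KLL23}, \cite[Remark~1.5]{KLL25}, and for $s=1$
to Maz'ya~\cite{Maz} and Kilpel\"ainen--Mal\'y~\cite{KM}, see also
Heinonen--Kilpel\"ainen--Martio~\cite[Theorem~21.30]{HKM}.

\begin{thm}[Wiener criterion]\label{thm-Wiener}
With the capacity from Definition~\ref{deff-cap}, put
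\[
 \Theta(r)=\biggl(\frac{\csp(\clB(x_0,r)\setminus\Om,B(x_0,2r))}{r^{n-sp}}
 \biggr)^{1/(p-1)}.
\]
Then $x_0\in\partial\Om$ is regular for $(s,p)$ exactly when
$\int_0^1\Theta(r)\,dr/r=\infty$.
\end{thm}

Our purpose is to give a simple proof of the following result of
Bj\"orn--Bj\"orn--Kim~\cite[Theorem~1.2]{BBK}.

\begin{thm}\label{thm-main}
Let $(s_1,p_1)$ and $(s_2,p_2)$ be distinct pairs in $(0,1]\times(1,\infty)$.
Regularity for $(s_1,p_1)$ implies regularity for $(s_2,p_2)$, at every boundary
point of every bounded open set in $\Rn$, if and only if one of the following
conditions is satisfied\/\textup:
\begin{enumerate}
\item\label{c-a} $s_2p_2>n$,
\item\label{c-b} $s_1p_1=s_2p_2=n$ and $p_1>p_2$,
\item\label{c-c} $s_1p_1<s_2p_2=n$,
\item\label{c-d} $s_1p_1<s_2p_2<n$ and
$\displaystyle\frac{s_1(p_2-1)+n}{p_2}\le\frac{s_2(p_1-1)+n}{p_1}$.
\end{enumerate}
\end{thm}

The proof in~\cite{BBK} first replaces the condenser capacity in the Wiener
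integral by the Sobolev capacity. This uses a fractional Hardy inequality when
$sp<n$. When $sp=n$, it uses a Harnack inequality for nonlinear Bessel potentials
from Adams--Meyers~\cite{AM72} and an embedding of Bessel potential spaces into
Besov spaces. The Sobolev capacity is next replaced by the Bessel capacity, by
means of Adams--Hedberg~\cite[Section~4.4]{AH}. The comparison itself is then
quoted from Adams--Hedberg~\cite[Theorem~B]{AH84}, and the counterexamples rest
on~\cite{AH84} and Adams--Meyers~\cite[Theorem~5.5]{AM73}.

None of these results is used here. We keep the condenser capacity, rescale to
the unit ball, and apply the lemma below. For a nonempty compact set $K$, let
\[
 R(K)=\sup_{N\ge0}\,\min_\mu\sum_{k=0}^N2^{k(n-sp)/(p-1)}
 \sum_{Q\in\D_k}\mu(Q)^{p/(p-1)},
\]
where $\mu$ runs over the Borel probability measures on $K$, and $\D_k$ consists
of the dyadic cubes $2^{-k}(m+[0,1)^n)$, $m\in\Zn$.

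\begin{lem}\label{lem-key}
If $K\subset B(0,\frac32)$ is nonempty and compact, then
\[
 \csp(K,B(0,2))\simeq R(K)^{1-p},
\]
where $\infty^{1-p}=0$ and the comparison constants depend only on $n$, $s$
and~$p$.
\end{lem}

We prove this from the definition of the capacity. For $s<1$ only the
inequalities of H\"older, Jensen and Minkowski are needed. For $s=1$ we also use
the Poincar\'e inequality on a cube and the dyadic maximal inequality.

Several of the ideas have a long history. The dyadic energy defining $R$ comes
from Hedberg--Wolff~\cite{HW}, whose inequality yields the analogue of
Lemma~\ref{lem-key} for Bessel capacities. In view of \cite[Chapter~4]{AH}, the
lemma is thus known in substance. Related dyadic results, and dyadic maximal
function arguments, can be found in Cascante--Ortega--Verbitsky~\cite{COV} and
Arcozzi--Rochberg--Sawyer--Wick~\cite{ARSW}. Telescoping averages, varying an
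equilibrium measure and estimating sums of bumps in Besov spaces are standard
techniques. So is comparing capacities through Wolff potentials, which
Kim--Lee--Weidner~\cite[Theorem~1.6 and Lemma~6.5]{KLW} recently combined with
rescaling in order to compare capacity density conditions. Cantor sets are the
classical means of distinguishing capacities, see \cite[Chapter~5]{AH}, and the
sequence of balls in Lemma~\ref{lem-balls} is that of \cite{AH84}, as described
in \cite[Section~8]{BBK}.

The contribution of this paper is the direct route. Two small devices make
Wolff's inequality unnecessary: a summation by parts against a running maximum
in Lemma~\ref{lem-lower}, and a maximum of radial test functions in
Lemma~\ref{lem-upper}. Only compact sets occur in the proof of
Theorem~\ref{thm-main}, and not even the subadditivity of the capacity is needed.

Section~\ref{sect-prelim} fixes the notation. Lemma~\ref{lem-key} is proved in
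Section~\ref{sect-key} and Theorem~\ref{thm-main} in Section~\ref{sect-main}.
Section~\ref{sect-Sob} is a supplement, in which the comparison of the condenser
and Sobolev capacities from~\cite{BBK} is recovered as a by-product.

\section{Capacities and dyadic energies}\label{sect-prelim}

\begin{ass}
From now on $0<s\le1<p<\infty$, the set $K\subset\Rn$ is nonempty and compact,
and
\[
 d=n-sp\quad\text{and}\quad q=\frac1{p-1}.
\]
\end{ass}

Thus $d<n$, and $1+q=pq$ is the exponent conjugate to $p$. We write
$B_r=B(0,r)$, and $\|\cdot\|_p$ for the norm in $L^p(\Rn)$. The constants
implicit in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $n$ and on the
pairs $(s,p)$ under consideration. Let
\[
 [u]^p=\int_{\Rn}\int_{\Rn}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\,dx
 \quad\text{if }s<1,\qquad [u]=\|\nabla u\|_p\quad\text{if }s=1.
\]

\begin{deff}\label{deff-cap}
For an open set $G\supset K$, the \emph{condenser capacity} is
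\[
 \csp(K,G)=\inf\{[u]^p:u\in C_c^\infty(G)\text{ and }u\ge1\text{ on }K\}.
\]
\end{deff}

Lipschitz functions with compact support in $G$ may also be used in the infimum,
since their mollifications converge uniformly and have no larger seminorm.
A change of variables gives
\begin{equation}\label{eq-scale}
 \csp(K,B_{2r})=r^d\csp(r^{-1}K,B_2)\quad\text{for }K\subset B_{2r}.
\end{equation}
Moreover,
\begin{equation}\label{eq-Fried}
 \|u\|_p\lesssim[u]\quad\text{for }u\in C_c^\infty(B_2).
\end{equation}
For $s<1$, this follows by restricting the double integral to
$B_2\times(B_3\setminus B_2)$, and for $s=1$ by integrating along lines.

\begin{deff}
Let $Q_k(x)$ be the cube in $\D_k$ containing $x$. For a probability measure
$\mu$ on $K$, put $w_k(x)=(2^{kd}\mu(Q_k(x)))^q$ and define the \emph{energy}
\begin{equation}\label{eq-I}
 I_N(\mu)=\sum_{k=0}^N2^{kdq}\sum_{Q\in\D_k}\mu(Q)^{1+q}
 =\sum_{k=0}^N\int w_k\,d\mu.
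\end{equation}
Let $R_N(K)=\min_\mu I_N(\mu)$, so that $R(K)=\sup_NR_N(K)$.
\end{deff}

The minimum exists, because $I_N(\mu)$ is a continuous function of the masses of
the finitely many cubes in $\D_N$ meeting $K$, and these masses range over a
simplex. The following bounds will be enough to estimate $R$ in all our examples.

\begin{lem}\label{lem-count}
Let $M_k(K)$ be the number of cubes in $\D_k$ meeting $K$. For every probability
measure $\mu$ on $K$,
\[
 \sum_{k=0}^\infty\biggl(\frac{2^{kd}}{M_k(K)}\biggr)^q\le R(K)
 \le\sum_{k=0}^\infty\Bigl(2^{kd}\max_{Q\in\D_k}\mu(Q)\Bigr)^q.
\]
\end{lem}

\begin{proof}
Every probability measure $\nu$ on $K$ satisfies
\[
 M_k(K)^{-q}\le\sum_{Q\in\D_k}\nu(Q)^{1+q}\le\max_{Q\in\D_k}\nu(Q)^q,
\]
where the first inequality is H\"older's. Insert this into~\eqref{eq-I}.
\end{proof}

\section{Proof of Lemma~\ref{lem-key}}\label{sect-key}

If a function $a\ge0$ has a constant value $a(Q)$ on each $Q\in\D_k$, then
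\begin{equation}\label{eq-step}
 2^{ksp}\|a\|_p^p=2^{-kd}\sum_{Q\in\D_k}a(Q)^p.
\end{equation}
We start with the lower bound for the capacity.

\begin{lem}\label{lem-lower}
If $u\in C_c^\infty(\Rn)$ and $u\ge1$ on $K$, then
$R(K)^{1-p}\lesssim\|u\|_p^p+[u]^p$.
\end{lem}

\begin{proof}
Let $A_kf(x)$ be the mean value of $f$ over $Q_k(x)$. By uniform continuity,
there is $N$ such that $A_Nu\ge\frac12$ on $K$. We shall find functions
$a_k\ge0$, constant on the cubes in $\D_k$, such that
\begin{equation}\label{eq-ak}
 A_Nu\lesssim\sum_{k=0}^Na_k\quad\text{and}\quad
 \sum_{k=0}^N2^{ksp}\|a_k\|_p^p\lesssim\|u\|_p^p+[u]^p.
\end{equation}
This suffices. Indeed, if $\mu$ minimizes $I_N$, then H\"older's inequality and
\eqref{eq-step} give
\[
 1\lesssim\sum_{k=0}^N\sum_{Q\in\D_k}2^{-kd/p}a_k(Q)\cdot2^{kd/p}\mu(Q)
 \lesssim(\|u\|_p^p+[u]^p)^{1/p}R_N(K)^{(p-1)/p},
\]
and $R_N(K)\le R(K)$.

If $s<1$, take $a_0=|A_0u|$ and $a_k=|A_ku-A_{k-1}u|=|A_k(u-A_{k-1}u)|$ for
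$k\ge1$. The first part of \eqref{eq-ak} is clear. By Jensen's inequality,
$\|a_0\|_p\le\|u\|_p$ and
\[
 \|a_k\|_p^p\le\|u-A_{k-1}u\|_p^p
 \le2^{kn}\iint_{2^k|x-y|\le2\sqrt n}|u(x)-u(y)|^p\,dy\,dx,\quad k\ge1.
\]
The sum of $2^{k(n+sp)}$ over all $k$ with $2^k|x-y|\le2\sqrt n$ is
$\lesssim|x-y|^{-n-sp}$, which proves the second part.

If $s=1$, let $g=|u|+|\nabla u|$ and take
\[
 a_k=2^{-k}(m_k-m_{k-1}),\quad\text{where }
 m_k=\max_{0\le j\le k}A_jg\text{ and }m_{-1}=0.
\]
The Poincar\'e inequality on cubes states that
$A_k|u-A_ku|\lesssim2^{-k}A_k|\nabla u|$. Hence
$|A_{k+1}u-A_ku|\le2^nA_k|u-A_ku|\lesssim2^{-k}m_k$. As also $|A_0u|\le m_0$,
we get
\[
 A_Nu\lesssim\sum_{k=0}^N2^{-k}m_k
 =\sum_{j=0}^N(m_j-m_{j-1})\sum_{k=j}^N2^{-k}\le2\sum_{j=0}^Na_j.
\]
The increments $m_k-m_{k-1}$ are nonnegative, and so
\[
 \sum_{k=0}^N2^{kp}a_k^p=\sum_{k=0}^N(m_k-m_{k-1})^p\le m_N^p.
\]
Integrating and using the dyadic maximal inequality
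$\|m_N\|_p\le\frac p{p-1}\|g\|_p$, we obtain~\eqref{eq-ak}.
\end{proof}

For the upper bound, a test function is built from a minimizing measure.

\begin{lem}\label{lem-upper}
If $K\subset B_{3/2}$ and $N\ge0$, then $\csp(K,B_2)\lesssim R_N(K)^{1-p}$.
\end{lem}

\begin{proof}
Let $\mu$ minimize $I_N$, and write $R_N=R_N(K)$. For $x\in K$, minimality gives
\begin{equation}\label{eq-var}
 0\le\frac d{dt}I_N((1-t)\mu+t\delta_x)\Big|_{t=0+}
 =(1+q)\biggl(\sum_{k=0}^Nw_k(x)-R_N\biggr).
\end{equation}
Let $\psi$ equal $1$ on $[0,\frac14]$, vanish on $[\frac12,\infty)$ and be affine
on $[\frac14,\frac12]$. For $x\in K$, put
\[
 u_x(y)=\sum_{k=0}^Nw_k(x)\psi(2^k|y-x|).
\]
By \eqref{eq-var}, $u_x\ge R_N$ in $B(x,2^{-N-2})$. Cover $K$ by finitely many of
these balls, and let $u$ be the maximum of the corresponding functions $u_x$.
Then $u$ is Lipschitz, has compact support in $B_2$, and $u\ge R_N$ on $K$.
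Thus $\csp(K,B_2)\le R_N^{-p}[u]^p$, and it remains to show that
$[u]^p\lesssim R_N$.

Let $g_k(y)=\sup_{B(y,2^{-k})}w_k$. This ball meets only $Q_k(y)$ and its
neighbours in $\D_k$, so $\|g_k\|_p^p\le3^n\|w_k\|_p^p$. By \eqref{eq-step} and
the identity $pq=1+q$,
\begin{equation}\label{eq-gk}
 \sum_{k=0}^N2^{ksp}\|g_k\|_p^p
 \le3^n\sum_{k=0}^N2^{-kd}\sum_{Q\in\D_k}(2^{kd}\mu(Q))^{1+q}=3^nR_N.
\end{equation}
Observe that $w_k(x)\le g_k(y)$ whenever $\psi(2^k|y-x|)\ne0$.

Let first $s=1$. Up to null sets, the gradients of the terms in $u_x$ vanish
outside the pairwise disjoint annuli $2^{-k-2}<|y-x|<2^{-k-1}$. Therefore
\[
 |\nabla u_x|^p\le4^p\sum_{k=0}^N2^{kp}g_k^p\quad\text{a.e.}
\]
The right-hand side is independent of $x$, so it also bounds $|\nabla u|^p$ a.e.
Now \eqref{eq-gk} yields $[u]^p\lesssim R_N$.

Let next $s<1$. For all $y,h\in\Rn$,
\[
 |u_x(y+h)-u_x(y)|\le4\sum_{k=0}^N\min\{1,2^k|h|\}(g_k(y+h)+g_k(y)),
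\]
and again the same bound holds for $u$. Put
$\theta_k(h)=(2^k|h|)^{-s}\min\{1,2^k|h|\}$ for $h\ne0$. Since $0<s<1$,
\[
 \sum_{k=0}^\infty\theta_k(h)\lesssim1\quad\text{and}\quad
 \int_{\Rn}\theta_k(h)\frac{dh}{|h|^n}\lesssim1.
\]
The Minkowski and H\"older inequalities thus give
\[
 \frac{\|u(\,\cdot+h)-u\|_p^p}{|h|^{sp}}
 \lesssim\biggl(\sum_{k=0}^N\theta_k(h)2^{ks}\|g_k\|_p\biggr)^p
 \lesssim\sum_{k=0}^N\theta_k(h)2^{ksp}\|g_k\|_p^p.
\]
Integrating with respect to $dh/|h|^n$ and using \eqref{eq-gk}, we obtain
$[u]^p\lesssim R_N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-key}]
The lower bound follows from Lemma~\ref{lem-lower} and~\eqref{eq-Fried}. For the
upper bound, take the infimum over $N$ in Lemma~\ref{lem-upper}.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sect-main}

We may assume that $x_0=0$. For $0<r<1$, the set
$K_r=r^{-1}(\clB_r\setminus\Om)$ is compact and $0\in K_r\subset\clB_1$.
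By \eqref{eq-scale} and Lemma~\ref{lem-key}, the function in the Wiener
criterion satisfies
\begin{equation}\label{eq-Theta}
 \Theta(r)\simeq\frac1{R(K_r)}.
\end{equation}
Lemma~\ref{lem-count} shows that $R(K_r)\ge3^{-nq}$, so $\Theta$ is bounded.

Quantities associated with $(s_i,p_i)$ are denoted by $d_i$, $q_i$, $\Theta_i$,
$w_k^{(i)}$, $I_N^{(i)}$ and $R^{(i)}$. After multiplication by $p_1p_2$, the last
inequality in \ref{c-d} becomes $d_2(p_1-1)\le d_1(p_2-1)$. The four conditions
therefore read
\[
\begin{array}{ll}
 \text{\ref{c-a}}\ \ d_2<0, &
 \qquad\text{\ref{c-b}}\ \ d_1=d_2=0\text{ and }q_1<q_2,\\[3pt]
 \text{\ref{c-c}}\ \ d_1>d_2=0, &
 \qquad\text{\ref{c-d}}\ \ d_1>d_2>0\text{ and }d_2q_2\le d_1q_1.
\end{array}
\]

\begin{proof}[Proof of the sufficiency in Theorem~\ref{thm-main}]
In case~\ref{c-a}, Lemma~\ref{lem-count} gives
$R^{(2)}(K_r)\le\sum_{k=0}^\infty2^{kd_2q_2}<\infty$. Hence $\Theta_2\gtrsim1$,
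and $0$ is regular for $(s_2,p_2)$.

In the other cases $d_2q_2\le d_1q_1$. By \eqref{eq-Theta} and
Theorem~\ref{thm-Wiener}, it is enough to show that
$R^{(2)}(K_r)\lesssim R^{(1)}(K_r)$. Let $\mu$ be any probability measure on
$K_r$. If $q_2\ge q_1$, then, since $\mu(Q)\le1$,
\[
 2^{kd_2q_2}\mu(Q)^{1+q_2}\le2^{kd_1q_1}\mu(Q)^{1+q_1},
\]
and so $R^{(2)}(K_r)\le R^{(1)}(K_r)$. If $q_2<q_1$, then we are in case
\ref{c-c} or~\ref{c-d}, and $\eps:=(d_1-d_2)q_2>0$. Applying
$t^{q_2}\le1+t^{q_1}$ with $t=2^{kd_1}\mu(Q_k(x))$ gives
\[
 w_k^{(2)}(x)=2^{-k\eps}t^{q_2}\le2^{-k\eps}+w_k^{(1)}(x).
\]
Thus $I_N^{(2)}(\mu)\le C+I_N^{(1)}(\mu)$ with $C=\sum_{k=0}^\infty2^{-k\eps}$.
As $R^{(1)}(K_r)\gtrsim1$, we conclude that
$R^{(2)}(K_r)\le C+R^{(1)}(K_r)\lesssim R^{(1)}(K_r)$.
\end{proof}

The necessity requires two examples.

\begin{lem}\label{lem-Cantor}
Assume that $d_2\ge0$, and that either $d_1<d_2$, or $d_1=d_2$ and $q_1>q_2$.
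Then there is a bounded open set $\Om$ such that $0\in\partial\Om$ is regular for
$(s_1,p_1)$ but not for $(s_2,p_2)$.
\end{lem}

\begin{proof}
Let $h_k=2^{kd_2}(k+1)^{1/q_2}$. Since $0\le d_2<n$, there is $k_0\ge0$ such that
$1\le h_{k+1}/h_k\le2^n$ for $k\ge k_0$. Put $b_k=0$ for $k\le k_0$ and
$b_k=\lfloor n^{-1}\log_2(h_k/h_{k_0})\rfloor$ for $k>k_0$. Then
$2^{nb_k}\simeq h_k$ and $\eps_k:=b_k-b_{k-1}\in\{0,1\}$. Consider the compact set
\[
 F=\biggl\{\sum_{i=1}^\infty2^{-i}\eps_iz_i:z_i\in\{0,1\}^n\biggr\}\ni0,
\]
and let $\Om=B_2\setminus F$. Fixing $z_1,\dots,z_k$, we see that $F$ is covered
by $2^{nb_k}\simeq h_k$ closed cubes with side $2^{-k}$. Hence $F$ has measure
zero, and so $0\in\partial\Om$. Moreover, $M_k(K_r)\le C(r)h_k$ with $C(r)$
independent of $k$. By Lemma~\ref{lem-count},
\[
 R^{(2)}(K_r)\ge C(r)^{-q_2}\sum_{k=0}^\infty\frac1{k+1}=\infty.
\]
Thus $\Theta_2\equiv0$, and $0$ is not regular for $(s_2,p_2)$.

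Given $0<r<1$, choose $j\ge1$ so that $r/2<2^{-j}\sqrt n\le r$. Let the $z_i$ be
independent and uniformly distributed in $\{0,1\}^n$. The distribution $\mu$ of
$r^{-1}\sum_{i>j}2^{-i}\eps_iz_i$ is a probability measure on $K_r$. The part of
this sum with $j<i\le j+k$ is uniformly distributed over $2^{n(b_{j+k}-b_j)}$
points of the lattice $r^{-1}2^{-j-k}\Zn$, whose mesh is $\simeq2^{-k}$. The
remaining part has length at most $2^{-k}$. Hence $\mu(Q)\lesssim h_j/h_{j+k}$
for $Q\in\D_k$, and Lemma~\ref{lem-count} gives
\[
 R^{(1)}(K_r)\lesssim\sum_{k=0}^\infty2^{k(d_1-d_2)q_1}
 \biggl(\frac{j+1}{j+k+1}\biggr)^{q_1/q_2}\lesssim j+1\simeq\log\frac2r.
\]
Here the series is dominated by a geometric one if $d_1<d_2$, while for
$d_1=d_2$ we used that $q_1/q_2>1$. So $\Theta_1(r)\gtrsim1/\log(2/r)$, and $0$
is regular for $(s_1,p_1)$.
\end{proof}

\begin{lem}\label{lem-balls}
The conclusion of Lemma~\ref{lem-Cantor} also holds if\/ $0<d_1q_1<d_2q_2$.
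\end{lem}

\begin{proof}
Let $\rho_i=i^{-1/(d_1q_1)}$, $x_i=(2^{-i-1},0,\dots,0)$ and
\[
 \Om=B_2\setminus\biggl(\{0\}\cup\bigcup_{i=1}^\infty F_i\biggr),
 \quad\text{where }F_i=\clB(x_i,2^{-i-2}\rho_i).
\]
Then $\Om$ is open, $0\in\partial\Om$, and $2^{-i-2}\le|x|<2^{-i}$ for
$x\in F_i$. Let $2^{-j}\le r<2^{1-j}$, where $j\ge3$.

The set $K_r$ contains the ball $r^{-1}F_j$, which has radius $\simeq\rho_j$. We
apply Lemma~\ref{lem-count} to the normalized Lebesgue measure on this ball.
Since $0<d_1<n$,
\[
 R^{(1)}(K_r)\lesssim\sum_{k=0}^\infty
 \bigl(2^{kd_1}\min\{1,(2^k\rho_j)^{-n}\}\bigr)^{q_1}
 \lesssim\rho_j^{-d_1q_1}=j.
\]
Thus $\Theta_1(r)\gtrsim1/j$, and $0$ is regular for $(s_1,p_1)$.

Now choose $k\ge0$ so that $2^{-k-1}<\rho_j\le2^{-k}$. The balls $r^{-1}F_i$ with
$i<j-2$ miss $\clB_1$, and those with $i>j+k$ lie in $B(0,2^{-k})$. The other
$k+3$ balls have radii at most $\rho_{j-2}\lesssim2^{-k}$. Hence
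$M_k(K_r)\lesssim k+1\lesssim\log j$. The $k$th term of the lower bound in
Lemma~\ref{lem-count} then shows that
\[
 \Theta_2(r)\lesssim\bigl(2^{-kd_2}M_k(K_r)\bigr)^{q_2}
 \lesssim j^{-d_2q_2/(d_1q_1)}(\log j)^{q_2}.
\]
This is summable in $j$, so $0$ is not regular for $(s_2,p_2)$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem~\ref{thm-main}]
Assume that the implication always holds and that \ref{c-a} fails, i.e.\
$d_2\ge0$. As the pairs are distinct, $(d_1,q_1)\ne(d_2,q_2)$.
Lemma~\ref{lem-Cantor} therefore leaves two possibilities:
\[
 d_1>d_2,\qquad\text{or}\qquad d_1=d_2\text{ and }q_1<q_2.
\]
If $d_2=0$, these are \ref{c-c} and~\ref{c-b}. If $d_2>0$, then $d_1>0$ and
Lemma~\ref{lem-balls} forces $d_2q_2\le d_1q_1$. This excludes the second
possibility, and \ref{c-d} holds.
\end{proof}

\section{The Sobolev capacity and its Wiener integral}\label{sect-Sob}

The proof of Theorem~\ref{thm-main} is complete. We finally show that
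\cite[Lemma~1.3 and Theorem~1.4]{BBK}, which we bypassed, also follow from
Section~\ref{sect-key}.

The \emph{Sobolev capacity} $\Csp(K)$ is the infimum of $\|u\|_p^p+[u]^p$ over
all $u\in C_c^\infty(\Rn)$ with $u\ge1$ on $K$. For both capacities, the value on
an open set is the supremum over its compact subsets, and the value on an
arbitrary set is the infimum over its open supersets.

\begin{cor}
If\/ $0<r\le1$ and $E\subset B_{3r/2}$, then
\begin{equation}\label{eq-min}
 \Csp(E)\simeq\min\{\csp(E,B_{2r}),\Csp(B_r)\}.
\end{equation}
If $sp\le n$ and the sets $E_r\subset\clB_r$ increase with $r$, then the integrals
\[
 \int_0^1\biggl(\frac{\csp(E_r,B_{2r})}{r^d}\biggr)^q\frac{dr}r
 \quad\text{and}\quad
 \int_0^1\biggl(\frac{\Csp(E_r)}{r^d}\biggr)^q\frac{dr}r
\]
are either both finite or both infinite.
\end{cor}

\begin{proof}
Let $\sigma(r)=\int_r^2t^{-dq}\,dt/t$. We claim that, with $0^{-q}=\infty$,
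\begin{equation}\label{eq-series}
 \Csp(E)^{-q}\simeq\sigma(r)+\csp(E,B_{2r})^{-q}.
\end{equation}
It suffices to consider nonempty compact $E=K$. A dilation by a factor in $[1,2]$
changes each term by a bounded factor, so we may also assume that $r=2^{-j}$.
For $k\le j$ we have $M_k(K)\le4^n$, and thus
$\sum_{Q\in\D_k}\mu(Q)^{1+q}\simeq1$ for every probability measure $\mu$ on $K$.
Splitting the sum in \eqref{eq-I} at $k=j$ therefore gives
\[
 R(K)\simeq\sum_{k=0}^j2^{kdq}+2^{jdq}R(2^jK)
 \simeq\sigma(r)+\csp(K,B_{2r})^{-q},
\]
by Lemma~\ref{lem-key} and~\eqref{eq-scale}. Lemmas~\ref{lem-lower}
and~\ref{lem-upper}, together with \eqref{eq-Fried}, show that
$R(K)\simeq\Csp(K)^{-q}$, and \eqref{eq-series} follows. Since
$\csp(B_r,B_{2r})^{-q}\simeq r^{-dq}\lesssim\sigma(r)$, the choice $E=B_r$ gives
$\Csp(B_r)^{-q}\simeq\sigma(r)$. This turns \eqref{eq-series}
into~\eqref{eq-min}.

If $d>0$, then $\sigma(r)\simeq r^{-dq}\lesssim\csp(E_r,B_{2r})^{-q}$, so the two
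integrands are comparable. If $d=0$, the first integrand still dominates the
second. Conversely, if the second integral is finite, then by monotonicity,
\[
 \Csp(E_r)^q\log\frac1r\le2\int_r^{\sqrt r}\Csp(E_t)^q\,\frac{dt}t\to0,
 \quad\text{as }r\to0.
\]
For small $r$, the term $\sigma(r)=\log(2/r)$ in \eqref{eq-series} can thus be
omitted when $E=E_r$, and the first integral is finite as well.
\end{proof}

\end{document}
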